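# Rare easy resolutions of random 3-Satisfiability: the exact large deviation exponent for all subexponential cut-offs, and a proof that stop-and-restart does not attain it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that DPLL with the Generalized Unit Clause heuristic solves a random 3-Satisfiability instance quickly, at every ratio above its threshold $\alpha_L\simeq3.003$. This probability is $2^{-N\zeta+o(N)}$, with $\zeta$ given by explicit elementary equations. The exponent is the same whether the search may use a single descent, $N$ splits, or any larger subexponential number of splits. No heuristic in a broad class does better. Successful descents accumulate unit clauses only above a second ratio $\alpha_*\simeq3.247$. Finally, stop-and-restart on a typical instance needs exponentially more than $2^{N\zeta}$ runs. This disproves the equality of the two exponents proposed by Cocco and Monasson.

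---

A backtracking search that is exponentially slow on almost every input may still finish quickly on a rare run. One would like to know how rare such runs are. One would also like to know whether repeated attempts on a single input produce them at the same rate, since this decides what restarting can achieve.

In this letter we answer both questions for random 3-Satisfiability, with proofs. The rate can be computed exactly, and the answer to the second question is no.

An instance $F$ consists of $M=\lfloor\alpha N\rfloor$ independent clauses. Each is a uniformly random ordered triple of distinct variables out of $N$, with independent fair signs. The Davis–Putnam–Loveland–Logemann (DPLL) procedure exhausts unit propagation, splits on a literal, and tries the opposite value if the first one fails. Let $Q$ be the number of splits made until a solution is found, with $Q=\infty$ if there is none. The Generalized Unit Clause (GUC) heuristic splits on a literal of a shortest clause.

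Building on Chao and Franco [3], Frieze and Suen [4] showed that the first descent of GUC succeeds with probability bounded away from zero when
$$\alpha<\alpha_L=2b/3,\qquad\text{where } b-\ln b=3,\ b>1 .$$
Exponential lower bounds on the typical $Q$ are known at larger ratios [5,6]. Cocco and Monasson [1,2] studied the probability $2^{-N\zeta}$ that $Q\le N$ above $\alpha_L$. On numerical evidence they identified this event with the survival of the first descent. They then assumed a scaling form for a generating function and approximated $\zeta$ by a truncated series. They also argued that restarting on a typical instance takes $2^{N\zeta}$ runs. Deroulers and Monasson [7] later predicted that $\zeta$ vanishes as $(\alpha-\alpha_L)^{5/2}$, with an explicit amplitude. These derivations are not rigorous. Rare runs have also been studied for vertex cover [8] and, rigorously, for greedy independent sets [9]. The subexponential 3-SAT algorithms announced recently (see [10]) are of a different kind and play no role here.

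Our upper bounds hold for a class of heuristics close to the myopic ones of [11]. Call the $3M$ positions in the clauses *slots*. The *record* of a partial assignment lists the assigned variables, their values, and the slots and signs with which they occur. The other slots are *hidden*. A clause with no true literal is *active*, and its length is its number of hidden slots.

A splitting rule is *blind* if it uses only the records along the current branch and random bits independent of $F$. It names either an unassigned literal or a hidden slot, and the corresponding literal is tried true first. GUC names a slot of a shortest active clause, with ties broken in any blind way.

The exponent solves a variational problem. A *profile* is a continuous, piecewise $C^2$ function $k\ge0$ on $[0,1]$ that vanishes near $0$ and satisfies
$$k'\le\tfrac12,\qquad u\,k(u)\ge\int_0^uk .$$
The variable $u$ will be the fraction of unassigned variables. Put $z_0=0$ and
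$$z_1=1-\frac{k(u)}u,\qquad z_2=1-\frac1{u^2}\int_0^uk,\qquad z_3=1-\frac3{2u^3}\int_0^u(u-v)k(v)\,dv,$$
$$\Phi_\alpha(k)=\int_0^1\ln z_1(u)\,du-\alpha\ln z_3(1),\qquad \zeta(\alpha)=\frac1{\ln2}\sup_k\Phi_\alpha(k).\tag{1}$$

**Theorem 1.** *Let $\alpha>\alpha_L$.*

*(a) The first descent of GUC succeeds with probability $2^{-N\zeta+o(N)}$. For every cut-off $N\le\Lambda_N=2^{o(N)}$, GUC satisfies $\mathbb P(Q\le\Lambda_N)=2^{-N\zeta+o(N)}$.*

*(b) For every $\theta>0$ there is $\varepsilon>0$ such that every blind rule satisfies $\mathbb P(Q\le2^{\varepsilon N})\le2^{-N(\zeta-\theta)}$ for large $N$.*

The optimal profile is described by a parameter $s\in(0,1)$. If $s\ge1/\sqrt2$, set $p=2s$. Otherwise let $p>\sqrt2$ be the root of
$$G(p)\equiv\int_{2s}^p\Big(p+\frac2p-q-\frac2q\Big)dq=0 .$$
Put $w_2=p-s$, $\beta=w_2+2/p$, and
$$K(w)=\begin{cases}0&w\le s,\\ (w-s)/2&s\le w\le w_2,\\ w-1/(\beta-w)&w_2\le w\le w_1,\\ A&w\ge w_1.\end{cases}\tag{2}$$
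Here $w_1$ is the first point beyond $w_2$ where $wK(w)=\int_0^wK$, and $A=w_1-1/(\beta-w_1)$. Let $W>w_1$ be the zero of
$$r(w)=\begin{cases}w(\beta-w)&w\le w_1,\\[2pt] w_1(\beta-w_1)-\dfrac{w^2-w_1^2}2+\ln\dfrac{w-A}{w_1-A}&w\ge w_1.\end{cases}\tag{3}$$
Finally, set
$$k_s(u)=K(Wu)/W,\qquad \alpha(s)=\tfrac23W^2z_3(1),$$
with $z_3$ computed from $k_s$. All the integrals involved are elementary.

**Theorem 2.** *The map $s\mapsto\alpha(s)$ is a decreasing bijection from $(0,1)$ onto $(\alpha_L,\infty)$, and $k_s$ attains the supremum in (1) at $\alpha(s)$. The exponent $\zeta$ is positive, and as $\alpha\downarrow\alpha_L$,*
$$\zeta\ln2\sim\frac{3\sqrt3}{20}\,\frac{(b-1)^{5/2}}{b^3}\,(\alpha-\alpha_L)^{5/2}.\tag{4}$$
*Conditionally on the success of the first descent of GUC, its largest number of unit clauses, divided by $N$, converges in probability. The limit is zero for $\alpha\le\alpha_*\equiv\alpha(1/\sqrt2)$ and positive for $\alpha>\alpha_*$.*

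Evaluating these formulas by hand gives $\alpha_*\simeq3.247$ and $\zeta(3.5)\simeq0.0082$, at $s\simeq0.600$. The truncated series of [2] gave $0.0098$. No proof below uses these decimals. Equation (4) confirms the prediction of [7], amplitude included. The second transition does not appear in [1,2], whose calculation follows the runs that have survived up to the current time. We condition instead on final success.

We begin with a single branch. A *descent* assigns all $N$ variables, one per step. Each step blindly names a literal or a hidden slot and makes that literal true. A descent need not perform unit propagation, and it *succeeds* if no clause is falsified.

Given the past, the hidden slots of each clause hold uniformly random distinct unassigned variables with fair signs, independently for different clauses. Suppose that $n=N-T=uN$ variables remain after $T$ steps. Consider a clause with $j$ hidden slots, other than the one containing the named slot. It has three possible outcomes. It contains the new variable as a true literal with probability $j/2n$, as a false literal with probability $j/2n$, or not at all. Different clauses behave independently. We write $C_j$ for the number of active clauses of length $j$.

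Fix a profile $k$ and a number $u_0>0$ with $k=0$ on $[0,u_0]$, and let $T_0=\lceil(1-u_0)N\rceil$. Give weight $z_j(u)$ to an active clause of length $j$, and weight $1$ to a satisfied clause. Define a new law $\tilde{\mathbb P}$ as follows. At each step $T<T_0$, multiply the probability of each outcome by the weight of the clause after the step, and renormalize clause by clause. Later steps are unchanged. Since $z_0=0$, no clause is falsified under $\tilde{\mathbb P}$ up to time $T_0$.

The weights play the role of the generating-function variables of [1]. The two inequalities that define a profile allow for the boundary $C_1=0$.

**Lemma 1.** *Let $\kappa=(\frac12-k')/(uz_1)$. Let $z_{(T)}$ be the weight of the clause containing the slot named at step $T$, or $1$ if no slot is named. On the event that no clause is falsified up to $T_0$,*
$$\frac{d\mathbb P}{d\tilde{\mathbb P}}=e^{-N\Phi_\alpha(k)-D+O(1)},\qquad D=\sum_{T<T_0}\Big[\ln\frac{z_{(T)}}{z_1}+\kappa\frac{C_1}N\Big]\ge0 .\tag{5}$$
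*The $O(1)$ is uniform over descents.*

*Proof.* Since $k\le u/2$, we have $z_1\ge1/2$ and $z_3\ge7/8$. The condition $uk\ge\int_0^uk$ says that $z_1\le z_2$. It also says that $u(1-z_2)$ is nondecreasing, so
$$1-z_3=\frac3{2u^3}\int_0^uv^2\big(1-z_2(v)\big)\,dv\le\tfrac34(1-z_2).$$
Hence $z_1\le z_2\le z_3\le1$. As $\kappa\ge0$, we get $D\ge0$.

Differentiating the definitions gives
$$uz_j'=j\Big(\frac{1+z_{j-1}}2-z_j\Big)+\mathbf 1_{j=1}\,\kappa uz_1 .\tag{6}$$
The normalizing factor for an active clause of length $j$ is
$$Z_j=\Big(1-\frac jn\Big)z_j\Big(u-\frac1N\Big)+\frac j{2n}\Big[1+z_{j-1}\Big(u-\frac1N\Big)\Big].$$
By (6), $Z_j=z_j(u)\,[1-\mathbf 1_{j=1}\kappa/N+O(N^{-2})]$. At the boundedly many steps that meet a break point of $k$, the error is $O(N^{-1})$ instead.

Let $\Pi_T$ be the product of all clause weights at time $T$. Step $T$ contributes to $d\tilde{\mathbb P}/d\mathbb P$ the factor
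$$\frac{\Pi_{T+1}}{\Pi_T}\,z_{(T)}\,e^{\kappa C_1/N+O(1/N)},$$
with error $O(1)$ in the exponent at the exceptional steps. Multiply these factors, and use $\Pi_0=z_3(1)^M$, $\Pi_{T_0}=1$ and $\sum_T\ln z_1=N\int_0^1\ln z_1+O(1)$. ∎

Thus, for every profile, every descent succeeds with probability $O(e^{-N\Phi_\alpha(k)})$. To show that this is sharp for GUC and $k_s$, we need some properties of (2) and (3). From now on $w=Wu$. Define
$$\nu(w)=\int_w^{w_2}\Big(\beta-v-\frac2{v+s}\Big)dv\quad\text{on }[s,w_2],\qquad\nu=0\text{ elsewhere}.$$

**Lemma 2.** *The construction is well defined and continuous in $s$. The function $k_s$ is a profile, positive for $w>s$. Moreover:*

- *$r\le1$ on $[0,s]$, and $\nu(s)=0$;*
- *$z_1=(w+s)/2w$, $\kappa=0$ and $\nu>0$ on $(s,w_2)$;*
- *$rz_1=1$ on $[w_2,w_1]$;*
- *$z_1=z_2=(w-A)/w$ and $0\le rz_1\le1$ on $[w_1,W]$.*

*Proof.* We have $G(2s)=0$ and $G'(p)=(1-2/p^2)(p-2s)$. For $s<1/\sqrt2$, the root $p>\sqrt2$ therefore exists and is unique. It tends to $\sqrt2$ as $s\to1/\sqrt2$, and to infinity as $s\to0$.

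With $q=v+s$, the integrand of $\nu$ is $(p-q)(q-2/p)/q$. If $s<1/\sqrt2$, then $\nu(s)=G(p)=0$ forces $2s<2/p$. This gives $\nu>0$ on $(s,w_2)$. The sign of the integrand at $v=s$ also gives $s(\beta-s)<1$, while $w_2(\beta-w_2)=2w_2/(w_2+s)>1$. If $s\ge1/\sqrt2$, then $w_2=s$ and $\beta=s+1/s$. In both cases $\beta>2$, so $r$ increases on $[0,s]$ and $r\le1$ there.

Continue the third piece of $K$ up to the larger root $w_+$ of $w(\beta-w)=1$. The resulting function is continuous, positive on $(s,w_+)$, and zero at $w_+$. On the third piece,
$$K'=1-(\beta-w)^{-2}\le\tfrac12,$$
because $\beta-w\le2/p\le\sqrt2$.

The function $\Psi=wK-\int_0^wK$ has derivative $wK'$. It increases from $\Psi(s)=0$ until $\max(w_2,\beta-1)$, and then decreases to a negative value at $w_+$. So $w_1$ exists, is a simple zero, and satisfies $w_1-A=1/(\beta-w_1)>1$.

Beyond $w_1$, $K$ is constant and $\Psi=0$, which means $z_1=z_2$. There $w-A>1$, so
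$$r'=\frac1{w-A}-w<0,\qquad\Big(r-\frac1{z_1}\Big)'=w\big[(w-A)^{-2}-1\big]<0 .$$
Since $r(w_1)=1/z_1>0$ and $r\to-\infty$, the zero $W$ exists and is simple, and $rz_1\le1$ on $[w_1,W]$. The remaining statements are read off (2). ∎

We now follow the first descent of GUC under $\tilde{\mathbb P}$, with $k=k_s$, $\alpha=\alpha(s)$ and $u_0<s/W$. Put $t=T/N=1-u$. Let $c_j$ denote the limit of $C_j/N$, and let $\rho_j$ be the rate of steps that name a clause of length $j$. The transition probabilities give
$$\frac{dc_j}{dt}=\frac{(j+1)z_j}{2uz_{j+1}}c_{j+1}-\frac{j(1+z_{j-1})}{2uz_j}c_j-\rho_j,\tag{7}$$
where the first term is absent for $j=3$.

To justify this limit, set $S_j=C_1+\dots+C_j$. The named clause is removed from $S_j$ exactly when $S_j>0$. Write $S_j=Y_j+I_j$, where $I_j$ counts the steps begun with $S_j=0$. Then $Y_j$ equals $S_j(0)-T$ plus the changes due to the clauses that were not named. Nonnegativity of $S_j$, together with the last time at which $S_j=0$, gives
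$$\Big|I_j(T)-\max_{T'\le T}\big(-Y_j(T')\big)^+\Big|\le1 .$$
This is the Skorokhod reflection map, which is Lipschitz in the uniform norm.

The drift of $Y_j$ is affine in $(C_1,C_2,C_3)/N$, with bounded coefficients, up to $O(1/N)$. Its increments have uniformly bounded exponential moments. So its martingale part exceeds any fixed multiple of $N$ with exponentially small probability. Picard iteration and Gronwall's inequality now show that the reflected system (7) has a unique solution. They also show that $C_j/N$ and $I_j/N$ stay within any fixed distance of their limits up to $T_0$, except with exponentially small probability.

For $w\ge s$ the solution is
$$c_3=\tfrac23W^2u^3z_3,\qquad c_2=u\,r(w)\,z_2,\qquad c_1=u\,\nu(w)\,z_1,\tag{8}$$
with $\rho_3=0$ and $\rho_1+\rho_2=1$. Here $\rho_1=rz_1$ for $w\ge w_1$, and $\rho_1=1$ for $w\le w_1$.

Indeed, by (6), the functions $n_j=c_j/z_j$ must obey
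$$\frac{dn_j}{dt}=\frac{(j+1)n_{j+1}}{2u}-\frac{jn_j}u-\frac{\rho_j}{z_j}+\mathbf 1_{j=1}\kappa n_1 .$$
The last term vanishes by Lemma 2. The equation for $j=3$ is immediate. The other two read
$$wr'=r-w^2+\rho_2/z_2,\qquad w\nu'=\rho_1/z_1-r,$$
and they follow from (3) and Lemma 2. The initial condition $(0,0,\alpha)$ holds by the definitions of $W$ and $\alpha(s)$. Finally, all $c_j$ and $\rho_j$ are nonnegative, and $\rho_1<1$ only where $c_1=0$. These are the reflection conditions.

For $w<s$ all the weights $z_1,z_2,z_3$ equal one. Since $\rho_2,\rho_3\ge0$, comparison in (7) gives
$$c_3\le\tfrac23W^2u^3,\qquad c_2\le u\,r(w)\le u .$$
Hence $dc_1/dt\le c_2/u-1\le0$ whenever $c_1>0$, and $c_1$ stays zero.

Along this trajectory, both terms of $D/N$ in (5) vanish. For $w\ge s$, splits have positive rate only where $z_1=z_2$, and they use clauses of length two. For $w<s$ all weights are equal. Unit clauses have positive density only where $\kappa=0$. So $D=o(N)$ with $\tilde{\mathbb P}$-probability tending to one.

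At time $T_0$ there remain at most $m=O(u_0^2)N$ active clauses, and $m\le u_0N/4$ if $u_0$ is small. Every further step removes at least one of them, so at least $m$ variables stay unassigned until none is left. Each of these at most $m$ steps avoids a contradiction with probability at least $(1-1/2m)^m\ge1/2$. Using (5) and letting $u_0\to0$, we conclude that
$$\mathbb P(\text{the first descent of GUC succeeds})=e^{-N\Phi_{\alpha(s)}(k_s)+o(N)} .\tag{9}$$

*Proof of Theorem 2.* Comparing (9) with Lemma 1 for any other profile shows that $k_s$ is optimal at $\alpha(s)$.

By (5), the probability of succeeding while leaving a fixed neighbourhood of the limit trajectory is exponentially smaller than (9). So this trajectory is also the limit conditionally on success. After $T_0$ we have $C_1=O(u_0^2)N$, with $u_0$ arbitrarily small. Hence the largest value of $C_1/N$ converges to $\max c_1$. By Lemma 2, this is positive exactly when $w_2>s$, that is, when $s<1/\sqrt2$.

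Suppose that $\alpha(s)=\alpha(\hat s)$. The two conditional trajectories then coincide. By (8), for $u\ge s/W$,
$$c_3=W^2\Big[\tfrac23u^3-\int_0^u(u-v)k_s(v)\,dv\Big].$$
Near $u=1$ this is a cubic with leading coefficient $\frac23W^2$, so $W=\hat W$. Differentiating twice gives $k_s=k_{\hat s}$ for $u\ge\max(s,\hat s)/W$. One of the two profiles vanishes at the left end of this interval, so both do, and $s=\hat s$.

Thus $\alpha(s)$ is continuous and injective. As $s\to0$, we have $\alpha(s)\ge\frac7{12}W^2\to\infty$, because $W>w_2\to\infty$.

Now let $s=1-\xi$ with $\xi\to0$. On $[s,w_1]$,
$$K(w)=\frac{(w-s)(1/s-w)}{\beta-w}.$$
From $w_1K(w_1)=\int_0^{w_1}K=O(\xi^3)$ and $w_1>1$ we obtain
$$w_1=1/s-O(\xi^2),\qquad A=\tfrac43\xi^3+O(\xi^4).$$
The equation $r(W)=0$ becomes $W^2-\ln W^2=3+2\xi^2+O(\xi^3)$. Therefore
$$\alpha-\alpha_L\sim\frac{4b\,\xi^2}{3(b-1)},\qquad1-z_3(1)\sim\frac{3A(W^2-1)}{4W^3}\sim\frac{b-1}{b^{3/2}}\,\xi^3.\tag{10}$$
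In particular $\alpha(s)\to\alpha_L$, which establishes the bijection.

By (1), $\zeta\ln2$ is a supremum of affine functions of $\alpha$. It is therefore convex, and its derivative is the continuous positive function $-\ln z_3(1)$, evaluated on the optimal profile. It tends to zero at $\alpha_L$, because $k_s\to0$. Integrating (10) gives (4). ∎

We turn to backtracking. A search with $N$ splits could reverse a linear number of its decisions, so a union bound over reversals would lose an exponential factor. We show instead that all reversals can be predicted from the values of a small set of variables. The last two steps of the proof adapt the sparsity and width arguments of [5,12,13].

**Lemma 3.** *For all $\delta,\lambda>0$ there is $\varepsilon>0$ such that, with probability $1-O(e^{-\lambda N})$, the instance has the following property. Suppose that a DPLL run succeeds within $2^{\varepsilon N}$ splits, and let $\sigma$ be a total assignment extending its successful branch. Then there is a set $B$ of at most $\delta N$ variables such that, whenever this branch takes the second value of a split made at an assignment $\tau$, the split variable is fixed by unit propagation from $\tau\cup\sigma|_B$.*

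*Proof.* Put $L=\lceil2/\delta\rceil$ and $\gamma=1/(36L)$. The constant $\eta\in(0,1/4)$ is chosen below.

*Dense subgraphs.* Consider the incidence graph between clauses and variables, whose edges are the slots. Call a connected subgraph *dense* if it has $V\le\eta N$ vertices and $V-1+\chi$ edges, with $\chi\ge\gamma V$.

There are at most $\binom{N+M}V2^{3V}V^{V-1+\chi}$ possible subgraphs with these parameters. Each is present with probability at most $(N-2)^{-(V-1+\chi)}$. These bounds multiply over subgraphs with disjoint sets of variables, since such subgraphs use distinct slots. Weight each subgraph by $e^{2\lambda V/\delta}$ and sum over families. The probability that some variable-disjoint family of dense subgraphs has at least $\delta N/2$ vertices in total is then at most $e^{-\lambda N+\Sigma}$, where
$$\Sigma=\sum_{V\le\eta N}\ \sum_{\chi\ge\gamma V}\Gamma^V\Big(\frac V{N-2}\Big)^{\chi-1}\le\frac1\eta\sum_{V\ge1}\big(\Gamma(2\eta)^\gamma\big)^V .$$
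Here $\Gamma$ depends only on $\alpha$ and $\lambda/\delta$. For small $\eta$ we have $\Sigma\le1/\eta$.

Assume that there is no such family. Start with $B$ equal to the set of variables of a maximal variable-disjoint family of dense subgraphs. Then $|B|\le\delta N/2$, and every dense subgraph meets $B$.

*Long implication chains.* Visit in order the assignments $\tau$ at which the successful branch splits. Let $\tau^+$ be the closure of $\tau\cup\sigma|_B$ under unit propagation; it agrees with $\sigma$. Let $R$ be the formula that remains after $\tau^+$.

Suppose that the 2-clauses of $R$ contain a chain $\ell_1\Rightarrow\dots\Rightarrow\ell_{2L}$ on distinct variables. Add the variable of $\ell_{L+1}$ to $B$. Whichever value it has in $\sigma$, the closure $\tau^+$ gains at least $L$ variables. Repeat until no chain is left, and then move to the next $\tau$.

The closure only grows during this procedure. There are thus at most $N/L\le\delta N/2$ additions in all. It suffices to show that, once $\tau$ has been treated, the variable of a reversed split at $\tau$ belongs to $\tau^+$. Later additions to $B$ preserve this.

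*Pure variables.* A variable is *pure* in a set of clauses if it occurs there with only one sign. We claim that every nonempty set $\mathcal S$ of at most $J=\lfloor\eta N/4\rfloor$ clauses of $R$ has at least $\max(2,\gamma|\mathcal S|)$ pure variables.

We may assume that its incidence graph is connected. Let it have $V$ vertices, $V-1+\chi$ edges and $f$ pure variables. It avoids $B$ and has $V\le\eta N$, so $\chi<\gamma V$. Every clause of $R$ has length two or three, so all leaves are pure variables.

Call a vertex *special* if it is a pure variable or has degree at least three. Since $\sum(\deg-2)=2\chi-2$, the special vertices have total degree at most $3(2\chi+f)+2f=6\chi+5f$. The other vertices form at most $(6\chi+5f)/2$ paths, or else the whole graph is a single cycle. Each such path or cycle has fewer than $4L$ vertices, since otherwise it would contain a chain of $2L$ literals. Hence
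$$V\le18L(\chi+f),$$
which gives $f>\gamma V$. If $\chi=0$, the graph is a tree and has at least two leaves. If $\chi\ge1$, then $f>\gamma V>\chi\ge1$. This proves the claim.

*Width.* Suppose that the literal $\ell$ was tried first at $\tau$ and failed, and that its variable is not in $\tau^+$. The failed subtree gives a tree-like resolution refutation of size $O(N2^{\varepsilon N})$. By Ben-Sasson and Wigderson [13], a formula with clauses of length at most three and a tree-like refutation of size $Z$ has a refutation of width at most $3+\log_2Z$. After restriction by $\tau^+$, the formula $R\wedge\ell$ therefore has a refutation of width $\varepsilon N+O(\log N)$.

For a clause $E$, let $\mu(E)$ be the least number of clauses of $R\wedge\ell$ that imply $E$. A variable that is pure in a minimal implying set must occur in $E$. Otherwise, take an assignment that satisfies the clauses without this variable and falsifies $E$; resetting the variable would satisfy the whole set.

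Adding the clause $\ell$ destroys the purity of at most one variable. The claim therefore gives $\mu(\emptyset)>J$. The measure $\mu$ is at most one on initial clauses and is subadditive under resolution. So the refutation contains a clause $E$ with $J/2<\mu(E)\le J$. By the claim again, $E$ has at least $\gamma\eta N/8-O(1)$ literals. This is a contradiction for $\varepsilon=\gamma\eta/10$ and large $N$. ∎

*Proof of Theorem 1.* Fix a blind rule and its random bits. To each partial assignment $a$ of at most $\delta N$ variables we associate a descent. It first assigns $a$ and propagates. It then simulates one DPLL branch, whose assignment $\tau$ is always contained in its own. The descent can compute each choice of the rule, because the record of $\tau$ is part of its own record. There are two cases.

- If the chosen variable is already assigned in the descent, the simulated branch takes that value.
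- Otherwise the descent makes the chosen literal true and propagates, and the simulated branch takes the same value.

Once $\tau$ satisfies $F$, or a clause is falsified, the descent finishes arbitrarily.

Suppose that $F$ has the property of Lemma 3 and that $Q\le2^{\varepsilon N}$. Take $a=\sigma|_B$. By induction, the simulated branch is the successful branch, and the assignment of the descent is the closure of $\tau\cup\sigma|_B$. So this descent succeeds.

There are at most $(2e/\delta)^{\delta N}$ choices of $a$. Apply Lemma 1 with the optimal profile to each of them. For any set $\mathcal E$ of instances,
$$\mathbb P\big(F\in\mathcal E,\ Q\le2^{\varepsilon N}\big)\le O(e^{-\lambda N})+O(1)\Big(\frac{2e}\delta\Big)^{\delta N}2^{-N\zeta}\,\sup\tilde{\mathbb P}(F\in\mathcal E).\tag{11}$$
The supremum is over $a$ and the random bits. Taking all instances for $\mathcal E$, with $\lambda$ large and $\delta$ small, proves (b). Part (a) follows from (b) and (9), since a successful first descent has $Q\le N$. ∎

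We now consider stop-and-restart, in which GUC is run repeatedly on one instance with independent random choices. The probability in Theorem 1 averages over the instance as well as over these choices. It turns out to be carried by atypical instances, which have an excess of pure variables.

**Theorem 3.** *For every $\alpha>\alpha_L$ there are $g,\varepsilon>0$ such that, with probability tending to one over $F$, GUC satisfies*
$$\mathbb P\big(Q\le2^{\varepsilon N}\mid F\big)\le2^{-N(\zeta+g)} .$$
*Hence stop-and-restart with any cut-offs at most $2^{\varepsilon N}$ needs more than $2^{N(\zeta+g/2)}$ runs, with probability tending to one. Near $\alpha_L$, one can take for $g$ a fixed positive multiple of $(\alpha-\alpha_L)^3$.*

The statement has content wherever typical instances are satisfiable. This includes all $\alpha<3.52$ [14], and in particular the ratio $3.5$ studied in [1].

*Proof.* Let a variable have $d^+$ occurrences of one sign and $d^-$ of the other. Put
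$$\phi=\tfrac12\big(\mathbf 1_{d^+=0}+\mathbf 1_{d^-=0}\big)-2^{-(d^++d^-)},$$
and let $X(F)$ be the sum of $\phi$ over all variables. Condition on the variables held by all slots. Under $\mathbb P$, the terms of $X$ are then independent and centred, with $|\phi|\le1/2$. So $\mathcal E=\{X\le xN\}$ has probability tending to one for every $x>0$.

Now work under $\tilde{\mathbb P}$, for one of the descents in (11), with $\delta\le1/20$. Consider the variable assigned at step $T$. Let $\pi_i^+$ and $\pi_i^-$ be the conditional probabilities that it occurs in clause $i$ as a true and as a false literal. Since all weights are at most one, $\pi_i^+\ge\pi_i^-$. The named clause has $\pi^+=1$ and $\pi^-=0$. Put
$$\mu_i=1-\frac{\pi_i^++\pi_i^-}2,\qquad h_i=\frac{\pi_i^+-\pi_i^-}2\ge0 .$$
Independence of the clauses gives the exact identity
$$\tilde{\mathbb E}[\phi\mid\text{past}]=\tfrac12\prod_i(\mu_i+h_i)+\tfrac12\prod_i(\mu_i-h_i)-\prod_i\mu_i=\sum_{\substack{U\ne\emptyset\\|U|\text{ even}}}\ \prod_{i\in U}h_i\prod_{i\notin U}\mu_i .\tag{12}$$
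This is nonnegative at every step. We bound it from below on a linear number of steps.

Let $y=\int_0^{4/5}k_s$. It is positive, because $W^2\ge3\alpha/2>4$ implies $s/W<1/2$. For $T\le N/10$ we have $1-z_2\ge y$.

During this period, each step removes at most one named 3-clause. The number of other 3-clauses removed is dominated by a binomial variable of mean $4\alpha$, since $z_3\ge7/8$. As $(1+4\alpha)/10<0.44\,\alpha$, Chernoff's bound gives $C_3\ge M/2$ throughout, except with probability $e^{-c_0N}$. Here $c_0>0$ is an absolute constant.

On this event, every step with $N/20\le T<N/10$ names a slot, and the named clause has $h=1/2$. Each other active 3-clause has $h_i\ge3y/4N$. Each clause that is not named has $\mu_i\ge1-4/N$. Keep in (12) only the pairs formed by the named clause and an active 3-clause. For large $N$ this gives
$$\tilde{\mathbb E}[\phi\mid\text{past}]\ge\frac12\Big(\frac M2-1\Big)\frac{3y}{4N}\,e^{-5\alpha}\ge\frac y2\,e^{-5\alpha}.$$
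With $x=ye^{-5\alpha}/100$, the conditional expectations therefore sum to at least $2xN$. Azuma's inequality yields
$$\tilde{\mathbb P}(F\in\mathcal E)\le e^{-2x^2N}+e^{-c_0N}.$$

Put $g_0=\min(2x^2,c_0)$. Choosing $\lambda$ large and $\delta$ small in (11), we obtain, for large $N$,
$$\mathbb P\big(F\in\mathcal E,\ Q\le2^{\varepsilon N}\big)\le2^{-N\zeta}e^{-3g_0N/4}.$$
Markov's inequality proves the first assertion with $g=g_0/(2\ln2)$. A union bound over the runs proves the second. Near $\alpha_L$ we have $y\ge w_1A/W^2$, which is of order $(\alpha-\alpha_L)^{3/2}$ by (10). This gives the cubic bound on $g$. ∎

The probability of a fast run is thus known exactly on the exponential scale. Neither a larger subexponential cut-off nor another blind heuristic improves it. Its inverse strictly underestimates the cost of restarting on a typical instance. Our lower bound on the difference is far smaller than the error bars in [1], so it does not conflict with the measurements reported there. We have not determined the typical restart exponent itself, nor compared it with the exponent of uninterrupted DPLL. Identity (12) indicates where a calculation of that exponent must begin: the local statistics of the instance have to be held at their typical values.
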